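\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\dN}{\mathbb{N}}
\newcommand{\dR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\tmix}{{\rm t}_{\textsc{mix}}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\dtv}{d_{\textsc{tv}}}
\newcommand{\tv}{\textsc{tv}}
\newcommand{\pmin}{P_{\mathrm{min}}}
\title{Mixing time of non-negatively curved Markov chains:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Münch and Salez bounded the average mixing time of a non-negatively curved Markov chain in terms of its displacement and its conductance. We give a short proof of their estimate, in the same generality and with a smaller constant. Its core is the diffusive decay of total variation, which is usually obtained by constructing a special coupling of two trajectories and estimating the time at which they meet. We replace both steps by one application of the triangle inequality, for the total-variation norm summed over time.
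\end{abstract}

\section{Introduction}

On a manifold with non-negative Ricci curvature, the heat flow turns a bounded function into one whose gradient at time $t$ is $O(1/\sqrt t)$. Ollivier \cite{Oll09} defined a curvature for Markov chains by means of optimal transport, and the same smoothing takes place when this curvature is non-negative. Münch and Salez \cite{MS} used it to prove an upper bound on mixing times, from which they drew conclusions about expansion, cutoff and the speed of random walks. The purpose of this note is to give a simpler proof of that bound, which is the main result of their paper. We begin with what it says about graphs.

\paragraph{Mixing and expansion on graphs.} Let $G=(V,E)$ be a connected simple graph with $n$ vertices and maximum degree $d\ge 2$. Call $G$ \emph{non-negatively curved} if the transition operator of its lazy random walk never increases the Lipschitz constant of a function. Let $\Phi(G)$ be the smallest value of $|\partial A|/\deg(A)$ over the sets $A\subseteq V$ with $0<\deg(A)\le |E|$, where $\partial A$ is the set of edges leaving $A$ and $\deg(A)=\sum_{x\in A}\deg(x)$. Up to the constants, the following is proved in \cite{MS}.

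\begin{theorem}[The case of graphs]\label{th:graph}
Every non-negatively curved graph satisfies
\begin{eqnarray*}
\Phi(G) & \le & 12\sqrt{\frac{d\log d}{\log n}}.
\end{eqnarray*}
If $G$ is also vertex-transitive, its lazy random walk has mixing time at most $128\,d/\Phi(G)^2$.
\end{theorem}

The first inequality quantifies the theorem of Salez \cite{Sal22} that bounded-degree expanders cannot be non-negatively curved. Poor expansion now also follows from polynomial volume growth \cite{BCHgrowth,DLZ}. Those results concern volume rather than mixing, and they require the transition matrix to have symmetric support, which the estimate of \cite{MS} does not.

\paragraph{Earlier proofs.} The substantial step is to show that the laws at time $t$ of the chains started at $x$ and at $y$ are within $O(\dist(x,y)/\sqrt t)$ in total variation. This fact is also an input to several later works \cite{HL,BHM,BCH}. The proofs known to us follow a plan which goes back to Bordewich and Dyer \cite{BD}, and which appears in various forms in \cite{Mun19,Sal22,MS,BCH}. One first modifies the optimal one-step couplings, so that the distance has a definite chance of decreasing. One then assembles them into a Markov chain on pairs of states, and estimates the time it takes to reach the diagonal. In \cite{MS}, the first step is an exchange argument on an extremal coupling (Lemma~4 there). The second uses an exponential sub-martingale (Lemma~5 there), in order to handle the unbounded jumps of a directed distance. The most recent version that we know, by Bai, Cheng and Hua \cite[Lemmas 2.1--2.2]{BCH} after Zhou \cite{Zhou}, treats undirected graphs in continuous time with an explicit exchange followed by optional stopping.

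\paragraph{The present proof.} We need no special coupling, no chain on pairs and no martingale. We sum the total-variation distances over the times $0,\ldots,t$, plot this sum against $\dist(x,y)$, and take the concave envelope. One linear identity shows that the slope of the envelope can only drop by a bounded amount at each corner. As its height is at most $t+1$, its initial slope must be $O(\sqrt t)$, and this is the required estimate.

Several ingredients are borrowed. Examining a pair of points that touches a concave modulus of continuity is the method of Kruzhkov \cite{Kru} and of Andrews and Clutterbuck \cite{AC}. Under non-negative Ollivier curvature, nearly extremal pairs were used by Jost, Münch and Rose \cite{JMR}, and a concave function of the distance was used by Münch \cite{Mun19} to control his coupled chain. Shifting mass along one edge of a geodesic is also the elementary move in the exchange arguments above. Bounding a slope by a height and a second derivative is Landau's argument \cite{Lan}. Finally, the passage from total-variation decay to mixing times is that of \cite{MS}. The new part is the use of the time-summed norm together with the identity \eqref{eq:identity}. Section~\ref{sec:main} contains the general statements, and Section~\ref{sec:proofs} contains complete proofs.

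\section{Main results}\label{sec:main}

From now on, $P$ is an irreducible stochastic matrix on a finite set $V$ with $|V|\ge2$. We write $\pi$ for its invariant law and $\pmin$ for its least positive entry, and we call $P$ \emph{lazy} if its diagonal entries are at least $1/2$. For states $x,y$ and probability measures $\mu,\nu$ on $V$, put
\begin{eqnarray*}
\dist(x,y) \ := \ \min\{k\ge 0\colon P^k(x,y)>0\}, & \quad & W(\mu,\nu) \ := \ \min_{X\sim\mu,\,Y\sim\nu}\EE[\dist(X,Y)].
\end{eqnarray*}
Both quantities obey the triangle inequality, but neither has to be symmetric. The chain is \emph{non-negatively curved} if
\begin{eqnarray}\label{eq:curv}
\forall x,y\in V,\quad W\big(P(x,\cdot),P(y,\cdot)\big) & \le & \dist(x,y).
\end{eqnarray}
By convexity this is equivalent to the definition in \cite{MS}, and by Kantorovich duality it agrees with the one given above for graphs. The first statement is \cite[Theorem 4]{MS}, with $2$ in place of $\sqrt{10}$.

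\begin{theorem}[Total-variation decay]\label{th:tv}
Let $P$ be lazy and non-negatively curved. For $x,y\in V$ and $t\ge 0$,
\begin{eqnarray*}
\left\|P^t(x,\cdot)-P^t(y,\cdot)\right\|_\tv & \le & \frac{2\,\dist(x,y)}{\sqrt{(t+1)\pmin}}.
\end{eqnarray*}
\end{theorem}

Here $\|\xi\|_\tv:=\frac12\sum_{v\in V}|\xi(v)|$ for any signed measure $\xi$, which we view as a row vector. Now let $(X_s)_{s\ge0}$ be the stationary chain with transition matrix $P$. Define the \emph{average mixing time} and the \emph{conductance} of $P^s$ by
\begin{eqnarray*}
\tmix^\sharp & := & \min\left\{t\ge0\colon \dtv^\sharp(t)\le \tfrac14\right\},\quad\textrm{where}\quad \dtv^\sharp(t):=\sum_{x\in V}\pi(x)\left\|P^t(x,\cdot)-\pi\right\|_\tv,\\
\Phi(P^s) & := & \min\left\{\PP(X_s\notin A\mid X_0\in A)\colon 0<\pi(A)\le\tfrac12\right\}.
\end{eqnarray*}
If $P$ is lazy and $s\ge 1$, then $P^s$ is irreducible, so $\Phi(P^s)>0$. The second statement is the main result of Münch and Salez \cite[Theorem 5]{MS}, with $64$ in place of $160$.

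\begin{theorem}[Main estimate]\label{th:main}
Every lazy, non-negatively curved chain satisfies
\begin{eqnarray*}
\tmix^\sharp & \le & \frac{64}{\pmin}\,\inf_{s\ge1}\left\{\frac{\EE[\dist(X_0,X_s)]}{\Phi(P^s)}\right\}^2.
\end{eqnarray*}
\end{theorem}

Laziness gives $\EE[\dist(X_0,X_1)]\le 1/2$, so the choice $s=1$ yields the following.

\begin{corollary}[Conductance bound]\label{co:cond}
Under the same assumptions,
\begin{eqnarray*}
\tmix^\sharp & \le & \frac{16}{\pmin\,\Phi(P)^2}.
\end{eqnarray*}
\end{corollary}

In \cite{MS}, the absence of cutoff and the diffusive lower bound on displacement are obtained by combining the main estimate with the Buser inequality of \cite{Mun19} and with a theorem of Lee and Peres \cite{LP}, respectively. Those deductions are unchanged, and we do not repeat them.

\section{Proofs}\label{sec:proofs}

Section~\ref{sec:cond} reduces Theorem~\ref{th:main} to Theorem~\ref{th:tv}, and Section~\ref{sec:graph} specializes the result to graphs. Both follow \cite{MS}. The new argument is the proof of Theorem~\ref{th:tv} in Section~\ref{sec:tv}, which can be read on its own.

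\subsection{Average mixing vs. conductance}\label{sec:cond}

We use the classical functional form of the conductance.

\begin{lemma}[Co-area inequality]\label{lm:coarea}
For $f\colon V\to[0,1]$ and $s\ge 1$,
\begin{eqnarray*}
\Phi(P^s)\,\EE\left|f(X_0)-\pi f\right| & \le & \EE\left|f(X_0)-f(X_s)\right|.
\end{eqnarray*}
\end{lemma}
\begin{proof}
First let $f={\bf 1}_A$. Passing to $A^c$ changes neither side, so assume $\pi(A)\le 1/2$. The left side is $2\Phi(P^s)\pi(A)\pi(A^c)$ and, by stationarity, the right side is $2\PP(X_0\in A,X_s\notin A)$. The inequality thus holds by definition of $\Phi(P^s)$. In general, write $f=\int_0^1{\bf 1}_{\{f>a\}}\,{\rm d}a$. The right side for $f$ equals the integral of the right sides for these indicators, and the left side is at most the integral of the left sides.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Fix $s\ge1$ and let $R:=\EE[\dist(X_0,X_s)]/\Phi(P^s)$. Apply Lemma~\ref{lm:coarea} to $f=P^t(\cdot,v)$, whose mean is $\pi(v)$, and sum over $v\in V$. With Theorem~\ref{th:tv}, this gives
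\begin{eqnarray*}
\dtv^\sharp(t) & \le & \frac{\EE\left\|P^t(X_0,\cdot)-P^t(X_s,\cdot)\right\|_\tv}{\Phi(P^s)} \ \le \ \frac{2R}{\sqrt{(t+1)\pmin}}.
\end{eqnarray*}
The last expression is less than $1/4$ for $t=\lfloor 64R^2/\pmin\rfloor$.
\end{proof}

\subsection{Volume vs. conductance}\label{sec:graph}

\begin{proof}[Proof of Theorem \ref{th:graph}]
The lazy walk on $G$ has $\pmin=1/(2d)$ and $\Phi(P)=\Phi(G)/2$, so Corollary~\ref{co:cond} gives $t:=\tmix^\sharp\le 128\,d/\Phi(G)^2$. On a vertex-transitive graph, the distance to equilibrium does not depend on the starting point, and the second claim follows. On any graph, some $x$ satisfies $\|P^t(x,\cdot)-\pi\|_\tv\le1/4$, so the ball of radius $t$ around $x$ has $\pi$-measure at least $3/4$. This ball has at most $d^{t+1}$ vertices, each of measure at most $d/n$, whence $n\le d^{t+3}$. Since $\Phi(G)\le 1$, we obtain $\log n\le 131\,d\log d/\Phi(G)^2$, which implies the first claim.
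\end{proof}

\subsection{Total-variation decay}\label{sec:tv}

Fix $t\ge0$ and write $p:=\pmin$. We measure signed measures on $V$ with the norm
\begin{eqnarray*}
N(\xi) & := & \sum_{s=0}^t\left\|\xi P^s\right\|_\tv.
\end{eqnarray*}
It satisfies
\begin{eqnarray}\label{eq:norm}
N(\xi P)\ \ge\ N(\xi)-\|\xi\|_\tv & \quad\textrm{and}\quad & N\big(\xi(P-pI)\big)\ \le\ (1-p)N(\xi).
\end{eqnarray}
The first inequality is a shift of the summation index. The second holds because $P-pI$ commutes with $P$, has non-negative entries by laziness, and has row sums $1-p$.

Consider the finitely many points
\begin{eqnarray}\label{eq:points}
\big(\dist(x,y),\,N(\delta_x-\delta_y)\big) & \in & \dN\times[0,t+1],\qquad x,y\in V,
\end{eqnarray}
and let $\omega\colon\dR_+\to[0,t+1]$ be the least concave non-decreasing function lying above them. Its graph starts at the origin, follows the upper boundary of their convex hull to the top, and then continues horizontally. Thus $\omega$ is piecewise affine, and every corner of its graph is one of the points \eqref{eq:points}. If $(X,Y)$ attains $W(\mu,\nu)$, then $\mu-\nu=\EE[\delta_X-\delta_Y]$, so the convexity of $N$ and the concavity of $\omega$ give
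\begin{eqnarray}\label{eq:jensen}
N(\mu-\nu) & \le & \EE\big[\omega(\dist(X,Y))\big] \ \le \ \omega\big(W(\mu,\nu)\big).
\end{eqnarray}

\begin{lemma}[No sharp corners]\label{lm:corner}
At each corner $r>0$, the slope of $\omega$ drops by at most $2/p$.
\end{lemma}
\begin{proof}
Choose $x,y$ with $\dist(x,y)=r$ such that $\xi:=\delta_x-\delta_y$ has norm $N(\xi)=\omega(r)$. Let $z$ be the state that follows $x$ on a shortest path to $y$, so that $P(x,z)\ge p$ and $\dist(z,y)=r-1$. Then
\begin{eqnarray*}
\mu \ := \ P(x,\cdot)+p(\delta_x-\delta_z) & \quad\textrm{and}\quad & \nu \ := \ P(y,\cdot)
\end{eqnarray*}
are probability measures. Carrying mass $p$ from $x$ to $z$ turns $\mu$ into $P(x,\cdot)$ at cost $p$, so the curvature condition \eqref{eq:curv} gives $W(\mu,\nu)\le r+p$. Now take norms in the identity
\begin{eqnarray}\label{eq:identity}
2\,\xi P & = & \xi(P-pI)\ +\ p\,(\delta_z-\delta_y)\ +\ (\mu-\nu).
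\end{eqnarray}
Using \eqref{eq:norm} for the two terms that involve $\xi$, and \eqref{eq:jensen} for the other two, we find
\begin{eqnarray*}
2\,\omega(r)-2 & \le & (1-p)\,\omega(r)\ +\ p\,\omega(r-1)\ +\ \omega(r+p).
\end{eqnarray*}
As $\omega$ is affine between consecutive integers, the right side equals $2\omega(r)-p\big(\omega'(r-)-\omega'(r+)\big)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:tv}]
Let $L$ be the initial slope of $\omega$. Corners occur only at integers, so Lemma~\ref{lm:corner} gives $\omega'(u)\ge L-2u/p$ for every non-integer $u>0$. Therefore
\begin{eqnarray*}
t+1 & \ge & \omega\left(\frac{pL}2\right) \ \ge \ \int_0^{pL/2}\left(L-\frac{2u}{p}\right){\rm d}u \ = \ \frac{pL^2}{4},
\end{eqnarray*}
that is, $L\le 2\sqrt{(t+1)/p}$. On the other hand, the terms of the sum defining $N$ are non-increasing in $s$, and $\omega(u)\le Lu$ by concavity. Hence, for all $x,y\in V$,
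\begin{eqnarray*}
(t+1)\left\|P^t(x,\cdot)-P^t(y,\cdot)\right\|_\tv & \le & N(\delta_x-\delta_y) \ \le \ L\,\dist(x,y).
\end{eqnarray*}
Dividing by $t+1$ completes the proof.
\end{proof}

\begin{remark}[Laziness]
The argument uses laziness only through $P\ge pI$. Theorems~\ref{th:tv} and~\ref{th:main} therefore hold, with the same constants, as soon as the diagonal entries of $P$ are positive.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AC}
Ben Andrews and Julie Clutterbuck.
\newblock Sharp modulus of continuity for parabolic equations on manifolds and lower bounds for the first eigenvalue.
\newblock {\em Anal. PDE}, 6(5):1013--1024, 2013.

\bibitem{BCHgrowth}
Shuliang Bai, Haoxuan Cheng, and Bobo Hua.
\newblock Bounded-degree graphs with nonnegative Ollivier--Ricci curvature have polynomial volume growth.
\newblock arXiv:2612.08697, 2026.

\bibitem{BCH}
Shuliang Bai, Haoxuan Cheng, and Bobo Hua.
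\newblock Harmonic functions on graphs with nonnegative Ollivier--Ricci curvature.
\newblock arXiv:2612.13096, 2026.

\bibitem{BD}
Magnus Bordewich and Martin Dyer.
\newblock Path coupling without contraction.
\newblock {\em J. Discrete Algorithms}, 5(2):280--292, 2007.

\bibitem{BHM}
Camillo Brena, Tom Hutchcroft, and Florentin Münch.
\newblock Transitive graphs of non-negative Ollivier--Ricci curvature have polynomial growth.
\newblock arXiv:2512.03968.

\bibitem{DLZ}
Yanlong Ding, Shiping Liu, and Chiyu Zhou.
\newblock A short proof of polynomial growth under nonnegative Ollivier--Ricci curvature.
\newblock arXiv:2612.15157, 2026.

\bibitem{HL}
Tom Hutchcroft and Isaac M. Lopez.
\newblock A relation between isoperimetry and total variation decay with applications to graphs of non-negative Ollivier--Ricci curvature.
\newblock arXiv:2411.04988, 2024.

\bibitem{JMR}
Jürgen Jost, Florentin Münch, and Christian Rose.
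\newblock Liouville property and non-negative Ollivier curvature on graphs.
\newblock arXiv:1903.10796, 2019.

\bibitem{Kru}
Stanislav N. Kruzhkov.
\newblock Nonlinear parabolic equations with two independent variables.
\newblock {\em Trudy Moskov. Mat. Obshch.}, 16:329--346, 1967.

\bibitem{Lan}
Edmund Landau.
\newblock Einige Ungleichungen für zweimal differentiierbare Funktionen.
\newblock {\em Proc. London Math. Soc. (2)}, 13:43--49, 1914.

\bibitem{LP}
James R. Lee and Yuval Peres.
\newblock Harmonic maps on amenable groups and a diffusive lower bound for random walks.
\newblock {\em Ann. Probab.}, 41(5):3392--3419, 2013.

\bibitem{Mun19}
Florentin Münch.
\newblock Non-negative Ollivier curvature on graphs, reverse Poincaré inequality, Buser inequality, Liouville property, Harnack inequality and eigenvalue estimates.
\newblock arXiv:1907.13514, 2019.

\bibitem{MS}
Florentin Münch and Justin Salez.
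\newblock Mixing time and expansion of non-negatively curved Markov chains.
\newblock {\em J. Éc. polytech. Math.}, 10:575--590, 2023.
\newblock Statement numbers refer to arXiv:2206.08294.

\bibitem{Oll09}
Yann Ollivier.
\newblock Ricci curvature of Markov chains on metric spaces.
\newblock {\em J. Funct. Anal.}, 256(3):810--864, 2009.

\bibitem{Sal22}
Justin Salez.
\newblock Sparse expanders have negative curvature.
\newblock {\em Geom. Funct. Anal.}, 32(6):1486--1513, 2022.

\bibitem{Zhou}
Chiyu Zhou.
\newblock Pointwise subexponential growth and near-diffusive displacement on bounded-degree graphs with non-negative Ollivier--Ricci curvature.
\newblock arXiv:2607.27162, 2026.

\end{thebibliography}
\end{document}
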